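\documentclass[fleqn,twoside]{article}
\usepackage{espcrc2}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\pfend}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\cN}{{\cal N}}

\title{Neutrino Fluxes and Cross Sections from Two Archived Histograms and One Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Much of the archived low energy neutrino cross section data rests on bubble chamber fluxes which
were inferred with an assumed axial form factor. We determine exactly what follows from the surviving
quasi-elastic data, an energy histogram and a $Q^2$ histogram, when the flux and the form factor are
both free in every bin. A solution exists if and only if the histograms pass a simple counting test.
The solutions then form a single curve, along which the cross sections of all channels rise together,
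so that one external number fixes them all. We give a geometrically convergent algorithm, a sharp
error bound and the covariance due to the events shared by the two histograms. We also show that the
lost event lists would be a poor substitute for the external number.
\vspace{1pc}
\end{abstract}

\maketitle

\section{PREAMBLE}

The data resource of Whalley and collaborators \cite{whalley} brought the old low energy neutrino
cross sections together for use in Monte Carlo tuning. Its validation consisted of tracing each number
to its source, and the study of flux normalisations was left for later. HEPData \cite{hepdata} and
NUISANCE \cite{nuisance} now provide storage and model comparison on a much larger scale, but the
flux problem remains.

The difficulty is a circularity. The BNL flux, for example, was obtained by dividing the
quasi-elastic (QE) event rate by a cross section calculated with a dipole axial form factor $F_A$
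\cite{bnl,graczyk}. Every cross section normalised to that flux inherits the dipole assumption, which
is now known to be too restrictive \cite{meyer16,meyer25}.

The purpose of this paper is to solve the underlying inverse problem without a parametrisation
of $F_A$. For any binning we find all the fluxes and form factors which reproduce the archived data
(Theorem~\ref{t:main}), the errors of the reconstruction (Theorems~\ref{t:stab} and \ref{t:cov}), and
a limit on what any fuller record of the same events could add (Theorem~\ref{t:cr}). The results are
analytic, and no fit to data is reported.

\section{THE BUBBLE CHAMBER RECORD}

\subsection{The record - what survives}

The ANL \cite{anl}, BNL \cite{bnl} and FNAL \cite{fnal} deuterium experiments reconstructed the
neutrino energy $E$ and the momentum transfer $Q^2$ of each $\nu_\mu n\to\mu^-p$ event. The event
lists are no longer available \cite{meyer16}. What remains is a histogram in each variable
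separately, as summarised in Table~\ref{tab:data}.

\begin{table}[t]
\caption{The deuterium QE samples, as described in \cite{meyer16}. The cut is the lowest $Q^2$
used in the original fits, in GeV$^2$.}
\label{tab:data}
\renewcommand{\tabcolsep}{3pt}
\begin{tabular}{lrcl}
\hline
Expt. & Events & Cut & Energy histogram\\
\hline
ANL  & 1792 & 0.05 & about half the events\\
BNL  & 1236 & 0.06 & corrected for losses\\
FNAL &  354 & 0.10 & uncorrected\\
\hline
\end{tabular}
\end{table}

\subsection{The record - earlier reanalyses}

Budd, Bodek and Arrington \cite{budd} extracted $F_A$ bin by bin, but took the published fluxes as
given. Wilkinson et al.\ \cite{wilk,rodrigues} removed the flux from the pion production data by
forming ratios to the QE rate. To return to cross sections they needed a calculated QE cross section.

The closest work is that of Meyer et al.\ \cite{meyer16} and its recent update \cite{meyer25}. There
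the flux is inferred from the energy histogram, $F_A$ is a truncated $z$ expansion with a penalty on
its coefficients, and the normalisation floats. In \cite{meyer25} the flux and the fit are updated
alternately until the parameters stop changing. These fits show an approximate degeneracy between
the normalisation and the shape of $F_A$, which makes the result depend on the low $Q^2$ cut
\cite{meyer26}. The deuterium data were left out of the final results of \cite{meyer25}.

We go beyond these analyses in three ways. The degeneracy is shown to be exact, to be ordered, and to
be the only ambiguity. The reconstruction is proved to converge, with an explicit error. Finally, the
correlation between the two histograms, whose absence is noted as an obstacle in \cite{meyer25}, is
recovered.

\subsection{The record - related mathematics}

Rebuilding a table from its row and column totals is the classical problem of matrix scaling
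\cite{deming,sinkhorn}, and our counting test has the form of the classical existence condition
\cite{brualdi}. Here the table depends nonlinearly on the column variables. Such systems arise in
economics, where their one-dimensional solution sets and their solution by alternating updates are
known \cite{gkw,ccgw}. Lemma~\ref{l:comp} is a case of the ``connected substitutes'' argument of
\cite{bgh}. We borrow these ideas, but give complete proofs, which allow for the kinematically
forbidden cells of the QE table.

\section{THE NEW RECONSTRUCTION}

\subsection{Required Content}

We write $g=F_A$, with $g(0)=g_A>0$, and assume the following:
\begin{list}{$\bullet$}
{\setlength{\parsep}{0.0cm}\setlength{\itemsep}{0.0cm}\setlength{\leftmargin}{0.4cm}}
\item The isovector Sachs form factors $G_E$ and $G_M>0$ are known.
\item The ratio $h=F_P/F_A$ is known, for example from the pion pole.
\item Deuteron, efficiency and radiative corrections form a known factor $R(E,Q^2)>0$.
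\item $g\ge0$ over the measured range.
\end{list}
The first three are inputs of the kind used in \cite{meyer16,meyer25}. Errors in them are treated in
Section~\ref{s:syst}.

Let $M$ and $m$ be the nucleon and muon masses. Put $\tau=Q^2/4M^2$, $\mu=m^2/4M^2$ and
$w=4E/M-4(\tau+\mu)$. The standard QE formula \cite{ls}, given in our sign convention in Eqs.~(2)--(6) of
\cite{meyer25}, can be arranged as
\begin{equation}
\frac{d\sigma}{dQ^2}=\frac{G_F^2|V_{ud}|^2M^2}{8\pi E^2}\,(a+bg+cg^2),
\label{e:ls}
\end{equation}
\begin{align*}
a&=4(\tau+\mu)\left[(\tau-\mu)G_M^2-G_E^2\right]\\
 &\quad+\frac{w^2}{4}\,\frac{G_E^2+\tau G_M^2}{1+\tau},\\
b&=4\tau G_Mw,\\
c&=4(\tau+\mu)\left[1+\tau-\mu(1+4h-4\tau h^2)\right]+\frac{w^2}{4}.
\end{align*}

\begin{lem}\label{l:pos}
In the physical region $a$, $b$ and $c$ are positive, for any lepton mass and any real $h$.
\end{lem}

\pf In the target frame the energy transfer is $\nu=2M\tau$ and the three-momentum transfer is
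$|{\bf q}|=2M\sqrt{\tau(1+\tau)}$. If $\theta$ is the angle between ${\bf q}$ and the beam, the muon
mass shell condition is $2E(|{\bf q}|\cos\theta-\nu)=Q^2+m^2$. From $\cos\theta\le1$ we obtain
\[
w\ge4(\tau+\mu)\sqrt{1+1/\tau},
\]
so $b>0$. Inserting this bound, and using $1+4h-4\tau h^2\le1+1/\tau$, gives
\begin{align*}
a&\ge4(\tau+\mu)\left(2\tau G_M^2+\mu G_E^2/\tau\right)>0,\\
c&\ge8(\tau+\mu)(1+\tau)>0.
\end{align*}
\pfend

Label the energy bins by $i$ and the $Q^2$ bins, in increasing order, by $j=1,\dots,J$, with $J\ge2$.
Inside the bins write the flux as $\phi_iu_i(E)$ and the form factor as $g_j\gamma_j(Q^2)$. Here
$u_i$ and $\gamma_j$ are any fixed positive shapes, $u_i$ has unit integral, and $\phi_i$ includes
the number of target neutrons. No relation between different bins is imposed. Integrating
$u_iR\,d\sigma/dQ^2$ over a cell gives the expected number of events
\begin{align}
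n_{ij}&=\phi_iK_{ij}(g_j),\nonumber\\
K_{ij}(g)&=a_{ij}+b_{ij}g+c_{ij}g^2 .
\label{e:cell}
\end{align}

We take the lowest $Q^2$ bin to be accessible from every energy bin. Row $i$ then populates the columns
$1,\dots,J_i$ for some $J_i\ge1$, and $J_i=J$ for at least one row. By Lemma~\ref{l:pos} all three
coefficients in (\ref{e:cell}) are positive for $j\le J_i$. They vanish for $j>J_i$.

The data are the energy histogram $p_i>0$ and the $Q^2$ histogram $r_j>0$. For the present both
refer to the same range of $Q^2$ and are scaled to the same total $N$. The problem is to solve
\begin{equation}
\sum_jn_{ij}=p_i,\qquad\sum_in_{ij}=r_j
\label{e:marg}
\end{equation}
for all the $\phi_i$ and $g_j$. Define
\begin{align*}
\sigma_i(g)&=\sum_jK_{ij}(g_j),\\
P_{ij}(g)&=K_{ij}(g_j)/\sigma_i(g),\\
T_j(g)&=\sum_ip_iP_{ij}(g).
\end{align*}
Then (\ref{e:marg}) is equivalent to $\phi_i=p_i/\sigma_i(g)$ together with $T(g)=r$.

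As a device for the proofs and the algorithm, we set $K_{ij}(g)=a_{ij}e^{g}$ for $g<0$. In each
allowed cell $K_{ij}$ is then continuous, and increases strictly from $0$ to $\infty$ on the real
line.

\subsection{Locating the solutions}

\begin{thm}\label{t:main}
(a) Equations (\ref{e:marg}) have a solution with all $g_j\ge0$ if and only if
\begin{equation}
\sum_{j\ge l}r_j<\sum_{i:\,J_i\ge l}p_i,\qquad l=2,\dots,J.
\label{e:hall}
\end{equation}

(b) These solutions then form one continuous curve $(\phi(t),g(t))$, with $t=g_1\in[t_0,\infty)$.
Along it every $g_j$ increases strictly to infinity and every $\phi_i$ decreases strictly to zero.
At the end point, $\min_jg_j(t_0)=0$.

(c) Fix $t$, keep $g_1=t$, and start from $\phi_i^{(0)}=p_i/K_{i1}(t)$. Define $g_j^{(k+1)}$ for
$j\ge2$, and then $\phi^{(k+1)}$, by
\begin{align}
&\sum_i\phi_i^{(k)}K_{ij}(g_j^{(k+1)})=r_j,\nonumber\\
&\phi_i^{(k+1)}=p_i/\sigma_i(g^{(k+1)}).
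\label{e:iter}
\end{align}
Then $\phi^{(k)}$ decreases to $\phi(t)$ and $g^{(k)}$ increases to $g(t)$. The error
\[
\Delta_k=\sum_iK_{i1}(t)\,|\phi_i^{(k)}-\phi_i(t)|
\]
equals the computable residual $\sum_i\phi_i^{(k)}K_{i1}(t)-r_1$, and
\begin{equation}
\Delta_k\le(1-\delta)^k(N-r_1),
\label{e:rate}
\end{equation}
where $\delta=\min_iP_{i1}(g(t))>0$.
\end{thm}

Condition (\ref{e:hall}) says that there are fewer events above any $Q^2$ than there are events in
the energy bins able to reach it. It is therefore a complete consistency test of the archived pair of
histograms, and it involves no form factor. Each step of (\ref{e:iter}) can be done in closed form.

The proof rests on the following comparison.

\begin{lem}\label{l:comp}
Let $A$ be a nonempty proper subset of the columns. Suppose $g'\ne g$, with $g'_j\ge g_j$ for
$j\in A$ and $g'_j\le g_j$ for $j\notin A$. Then
\[
\sum_{j\in A}T_j(g')>\sum_{j\in A}T_j(g).
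\]
\end{lem}

\pf In each row $\sum_{j\in A}P_{ij}=x/(x+y)$, where $x$ and $y$ are the sums of $K_{ij}$ inside and
outside $A$. In passing from $g$ to $g'$, $x$ does not fall and $y$ does not rise, so this fraction
does not fall. In a row with $J_i=J$ both sums are positive and at least one changes, so the fraction
rises.
\pfend

\noindent{\em Proof of Theorem~\ref{t:main}.}

{\em Necessity.} The events in columns $j\ge l$ all lie in rows with $J_i\ge l$. Those rows also have
$n_{i1}>0$, which gives (\ref{e:hall}).

{\em Ordering.} Suppose $T(g)=T(g')$ and $g'_j>g_j$ for some $j$. By Lemma~\ref{l:comp} the set
$A=\{j:g'_j>g_j\}$ cannot be a proper subset. Two distinct solutions are therefore strictly ordered in
every column. In particular there is at most one solution for each value of $g_1$.

{\em Existence.} Assume (\ref{e:hall}) and take any real $t$. The starting point of the iteration
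corresponds to $g_j^{(0)}=-\infty$ for $j\ge2$, so that
\begin{equation}
T_j(g^{(k)})\le r_j,\qquad j\ge2,
\label{e:sub}
\end{equation}
holds for $k=0$. If it holds for some $k$, then (\ref{e:iter}) gives $g^{(k+1)}\ge g^{(k)}$, and hence
$\phi^{(k+1)}\le\phi^{(k)}$. For $j\ge2$ it follows that
\[
T_j(g^{(k+1)})=\sum_i\phi_i^{(k+1)}K_{ij}(g_j^{(k+1)})\le r_j .
\]
So (\ref{e:sub}) holds for all $k$ and both sequences are monotonic.

Let $A$ be the set of columns in which $g_j^{(k)}\to\infty$. Suppose it is nonempty, with least
element $l\ge2$. Every row with $J_i\ge l$ contains column $l$, so $\sum_{j\in A}P_{ij}\to1$ in such a
row. The other rows do not meet $A$. Hence
\[
\sum_{j\in A}T_j(g^{(k)})\to\sum_{i:\,J_i\ge l}p_i>\sum_{j\in A}r_j,
\]
which contradicts (\ref{e:sub}). Thus $g^{(k)}$ has a finite limit $g(t)$. By (\ref{e:iter}) the limit
satisfies $T_j=r_j$ for $j\ge2$. Since $T$ and $r$ both sum to $N$, it also satisfies $T_1=r_1$.

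{\em The curve.} By the ordering, each $g_j(t)$ is strictly increasing, and so each
$\phi_i=p_i/\sigma_i$ is strictly decreasing. The one-sided limits of $g$ at $t$ are solutions with
$g_1=t$, so uniqueness gives continuity.

As $t\to\infty$ we have $\sigma_i\ge K_{i1}(t)\to\infty$, and $\phi_i\to0$. A bounded $g_j$ would then
give $T_j\to0$, which is impossible. The function $\min_jg_j(t)$ is thus continuous, strictly increasing
and unbounded above, and it is not positive at $t=0$. It has a unique zero $t_0\ge0$, and the solutions
with $g\ge0$ are exactly those with $t\ge t_0$. This proves (a) and (b).

{\em The rate.} Since $\phi^{(k)}\ge\phi(t)$ and $\sum_i\phi_i(t)K_{i1}(t)=r_1$, we have
\[
\Delta_k=T_1(g^{(k)})-r_1=\sum_{j\ge2}\left[r_j-T_j(g^{(k)})\right].
\]
Put $y_i=\phi_i^{(k)}[\sigma_i(g^{(k+1)})-\sigma_i(g^{(k)})]\ge0$. Then (\ref{e:iter}) gives
$\sum_iy_i=\Delta_k$ and $\phi_i^{(k)}-\phi_i^{(k+1)}=y_i/\sigma_i(g^{(k+1)})$. Therefore
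\[
\Delta_k-\Delta_{k+1}=\sum_iy_iP_{i1}(g^{(k+1)})\ge\delta\,\Delta_k,
\]
where the last step uses $g^{(k+1)}\le g(t)$ with $g_1$ fixed. As $\Delta_0=N-r_1$, this is
(\ref{e:rate}).
\pfend

\subsection{The cross section tables}

Let $X$ be any other channel, inclusive or exclusive, charged or neutral current, whose energy
distribution was measured in the same exposure. Let $N_i^X$ be its corrected event count, scaled to the
same number of targets. Its cross section in bin $i$ is $N_i^X/\phi_i$, and Theorem~\ref{t:main}(b)
gives the following at once.

\begin{cor}\label{c:one}
The tables of cross sections allowed by the histograms are exactly
\[
\sigma_i^X(t)=N_i^X/\phi_i(t),\qquad t\ge t_0 .
\]
Every nonzero entry increases strictly with $t$. Hence:

(a) $\sigma_i^X(t_0)$ is the best possible lower bound without further input, and there is no upper
bound.

(b) Any one of the $g_j$, the $\phi_i$, the total flux or a nonzero cross section determines all the
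others.

(c) If that quantity is confined to a closed interval within its range on the curve, the two ends of
the interval give the exact extremes of all entries simultaneously.
\end{cor}

We call the external quantity in (b) the {\em anchor}. It might be one lattice value of $F_A$
\cite{meyer26} or, for a high energy beam, an inclusive cross section from the world average
\cite{gran}. When the anchor is not $g_1$ itself, $t$ is found by bisection.

A data resource can thus store the histograms and the curve in place of a fixed flux. A better
determination of the anchor then updates all channels consistently. All points of the curve fit the
histograms exactly, so a parametrised fit to one experiment can prefer one of them only through its
assumptions on the shapes of $F_A$ and the flux.

The fits of \cite{meyer16,meyer25} are set up a little differently, in a way suited to the corrected
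BNL histogram. There $p$ includes the events below the cut, the corrections are applied to the $Q^2$
histogram alone, and a factor $\cN$ floats. To describe this, divide the corrections out of $r$,
treating them as constant across each $Q^2$ bin. Let column 1 be the region below the cut, with $r_1$
unrecorded. The equations become
\begin{equation}
\cN\,T_j(g)=r_j,\qquad j\ge2 .
\label{e:float}
\end{equation}
One might hope that $g_A$, by fixing $g_1$, now removes the degeneracy. It does not.

\begin{cor}\label{c:float}
Fix $g_1$ and put
\[
\cN_0=\max_{l\ge2}\ \sum_{j\ge l}r_j\Big/\sum_{i:\,J_i\ge l}p_i .
\]
Equation (\ref{e:float}) has exactly one real solution for each $\cN>\cN_0$, and none otherwise. Every
$g_j$ with $j\ge2$ increases strictly as $\cN$ is lowered. So if $\cN_1$ gives an exact fit with
$g\ge0$, then so does every $\cN$ in $(\cN_0,\cN_1]$.
\end{cor}

\pf Complete the histogram $r_j/\cN$, $j\ge2$, by the first entry which makes its total $\sum_ip_i$.
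Condition (\ref{e:hall}) for this histogram is $\cN>\cN_0$, and the case $l=2$ makes the first entry
positive. Necessity, existence and uniqueness follow from the proof of Theorem~\ref{t:main}.

Let $g'$ belong to a smaller $\cN$ than $g$, so that $T_j(g')>T_j(g)$ for $j\ge2$. If
$A=\{j\ge2:g'_j\le g_j\}$ were nonempty, Lemma~\ref{l:comp} with $g$ and $g'$ exchanged would give
$\sum_AT_j(g)>\sum_AT_j(g')$, a contradiction.
\pfend

This is the exact form of the degeneracy observed in \cite{meyer25,meyer26}.

\subsection{Systematic errors}\label{s:syst}

The next bound applies to errors of any size. Its constants do not depend on the number of bins.

\begin{thm}\label{t:stab}
Let $(\phi,g)$ and $(\phi',g')$ solve (\ref{e:marg}) for the histograms $(p,r)$ and $(p',r')$. Then
\begin{align}
&\sum_iK_{i1}(g'_1)\,|\phi'_i-\phi_i|\nonumber\\
&\quad\le\sum_i|p'_i-p_i|+\sum_{j\ge2}|r'_j-r_j|\nonumber\\
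&\qquad+\sum_i\phi_i\,|K_{i1}(g'_1)-K_{i1}(g_1)| .
\label{e:stab}
\end{align}
Equality holds if $p'=p$, $g'_1=g_1$ and $r'_j>r_j$ for all $j\ge2$.
\end{thm}

\pf Write $n'_{ij}-n_{ij}=\alpha_{ij}+\beta_{ij}$, with
\begin{align*}
\alpha_{ij}&=(\phi'_i-\phi_i)K_{ij}(g'_j),\\
\beta_{ij}&=\phi_i\,[K_{ij}(g'_j)-K_{ij}(g_j)] .
\end{align*}
The sign of $\alpha_{ij}$ does not change along a row. Because $K_{ij}$ is increasing, the sign of
$\beta_{ij}$ does not change down a column. The row and column totals therefore give
\begin{align*}
\sum_j|\alpha_{ij}|&\le|p'_i-p_i|+\sum_j|\beta_{ij}|,\\
\sum_i|\beta_{ij}|&\le|r'_j-r_j|+\sum_i|\alpha_{ij}| .
\end{align*}
Add the first inequality over all $i$ and the second over $j\ge2$. All the $\alpha$ and $\beta$ terms
with $j\ge2$ cancel, leaving (\ref{e:stab}).

In the stated case the argument of Corollary~\ref{c:float} gives $g'\ge g$, so $\phi'\le\phi$. The left
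side of (\ref{e:stab}) is then $r_1-r'_1=\sum_{j\ge2}(r'_j-r_j)$.
\pfend

The left side of (\ref{e:stab}) is the flux error, measured in events of the lowest $Q^2$ bin. The last
term is the effect of the anchor. Since $0<gK'_{i1}/K_{i1}<2$ for $g>0$, a small relative error in $g_1$
contributes at most twice that fraction of $r_1$, to first order.

The theorem also covers imperfections of the model (\ref{e:cell}), such as wrong shapes within the bins,
migration between bins or a wrong deuteron correction. Suppose the true expected table $\bar n_{ij}$
differs from $\phi_iK_{ij}(g_j)$ by $D=\sum_{ij}|\bar n_{ij}-\phi_iK_{ij}(g_j)|$. Each set of totals then
differs by at most $D$, so the bound (\ref{e:stab}) grows by at most $2D$.

\subsection{Statistical errors}

Events which enter two histograms correlate them, an effect also studied for modern measurements
\cite{gardiner,martinez}. The correlation is normally computed from the event list. Here the list is
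lost, but the reconstructed table $n_{ij}$ takes its place.

Let $N$ independent events fall in the cells with probabilities $n_{ij}/N$, where $n$ has totals
$\bar p$ and $\bar r$. Let $r$ be their $Q^2$ histogram. Let $p$ be the energy histogram of $fN$ of them,
chosen without regard to kinematics, multiplied by $1/f$. The residual which drives the reconstruction is
\[
s_j=r_j-\sum_ip_iP_{ij},
\]
with $P$ evaluated at the true form factor. Define
\begin{align*}
C_{jk}&=\bar r_j\delta_{jk}-\bar r_j\bar r_k/N,\\
\Gamma_{jk}&=\sum_i\bar p_iP_{ij}P_{ik}-\bar r_j\bar r_k/N .
\end{align*}

\begin{thm}\label{t:cov}
The residual has zero mean, and exactly
\begin{equation}
{\rm Cov}(s)=C+\Gamma/f-2\Gamma .
\label{e:cov}
\end{equation}
\end{thm}

\pf For one event let $U$ be the indicator vector of its $Q^2$ bin, and let $V_j=P_{ij}$, where $i$ is
its energy bin. Then $V$ is the conditional mean of $U$ given $i$. So $U$ and $V$ have the same mean,
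$N\,{\rm Cov}(U)=C$, and
\[
N\,{\rm Cov}(V)=N\,{\rm Cov}(U,V)=\Gamma .
\]
Now $s$ is the sum of $U$ over all events, minus $1/f$ times the sum of $V$ over the subsample. The two
sums contribute $C$ and $\Gamma/f$. The $fN$ shared events give the cross term $-2\Gamma$.
\pfend

Floating the energy bins independently of the $Q^2$ histogram, as in \cite{meyer25}, amounts at first
order to omitting the last term of (\ref{e:cov}). For $f=1$ the correction to $C$ then has the wrong
sign. In a mode with $\Gamma x=\rho^2Cx$, the variance is multiplied by $1+\rho^2$ instead of
$1-\rho^2$. For $f=1/2$, close to the ANL case, the correction cancels altogether.

To propagate (\ref{e:cov}), put $\eta_{ij}=K'_{ij}/K_{ij}$ in the allowed cells and, for $j,k\ge2$,
\[
S_{jk}=\frac{\partial T_j}{\partial g_k}
=\delta_{jk}\sum_in_{ij}\eta_{ij}-\sum_iP_{ij}n_{ik}\eta_{ik}.
\]
The off-diagonal entries are negative, and column $k$ sums to $\sum_iP_{i1}n_{ik}\eta_{ik}>0$. So $S$ is
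strictly diagonally dominant by columns, and is invertible. At fixed $t$ the first order error of the
form factor is $S^{-1}(s_2,\dots,s_J)^T$, and that of the flux follows from $\phi_i=p_i/\sigma_i(g)$.

\subsection{The need for an anchor}

The joint distribution of $E$ and $Q^2$ contains more than its two projections. It is natural to ask
whether recovering the event lists, or combining several beams, would make the anchor unnecessary. The
last result limits what could be gained.

For $g>0$ let $\eta=\partial\ln(d\sigma/dQ^2)/\partial g$. Let $\eta_+(Q^2)$ and $\eta_-(Q^2)$ be its
supremum and infimum over the allowed energies, and put
\[
\epsilon(Q^2)=\frac{\eta_+-\eta_-}{\eta_++\eta_-}.
\]

\begin{thm}\label{t:cr}
Suppose $E$ and $Q^2$ are known for every QE event of any number of exposures, with $N$ events expected
in all. Let the fluxes and $g(Q^2)>0$ be free functions over the measured range. Then an unbiased
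estimator of the logarithm of any one integrated flux has standard deviation at least
\begin{equation}
1/\sqrt{N\langle\epsilon^2\rangle},
\label{e:cr}
\end{equation}
where the average is over the expected events.
\end{thm}

\pf Consider the one-parameter family in which all the fluxes are multiplied by $e^{-\lambda}$ and $g$ is
shifted by $2\lambda/(\eta_++\eta_-)$. The events form a Poisson process with some density $n$. At
$\lambda=0$,
\[
|\partial_\lambda\ln n|=\left|\frac{2\eta}{\eta_++\eta_-}-1\right|\le\epsilon .
\]
The Fisher information $\int n\,(\partial_\lambda\ln n)^2$, summed over the exposures, is thus at most
$N\langle\epsilon^2\rangle$. The logarithm of each flux has derivative $-1$, and the Cram\'er--Rao
inequality gives (\ref{e:cr}).
\pfend

For $m=0$, $\epsilon$ can be found in closed form. Put $v^2=\tau G_M^2/(1+\tau)$ with $v>0$,
$e^2=G_E^2/(1+\tau)$, $w_0=4\sqrt{\tau(1+\tau)}$ and $\xi=(w-w_0)/(w+w_0)$, so that $0\le\xi<1$. The
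factor $a+bg+cg^2$ in (\ref{e:ls}) is $(w+w_0)^2/8$ times the numerator of
\[
H(\xi)=\frac{2}{\eta}=\frac{(g+v)^2+2\xi e^2+\xi^2(g-v)^2}{g+v+\xi^2(g-v)} .
\]
The derivative $H'$ has the sign of
\[
e^2(g+v)-2\xi v(g^2-v^2)-\xi^2e^2(g-v).
\]
This is monotonic in $\xi$, positive at $\xi=0$, and equal to $2v(v^2+e^2-g^2)$ at $\xi=1$. Provided
$gv\le v^2+e^2$ we have $H(1)\ge H(0)$, so the minimum is $H_-=H(0)=g+v$. The supremum is
\[
H_+=\begin{cases}
(g^2+v^2+e^2)/g,&g^2\le v^2+e^2,\\[2pt]
g+\sqrt{v^2+\dfrac{e^4}{g^2-v^2}},&g^2>v^2+e^2 .
\end{cases}
\]
The first line is $H(1)$. The second is the interior maximum, at which the equation $H(\xi)=H_+$,
quadratic in $\xi$, has a double root. Finally $\epsilon=(H_+-H_-)/(H_++H_-)$.

\begin{table}[t]
\caption{The closed form for $\epsilon$ with $M=0.939$, $G_E=G_D=(1+Q^2/0.71)^{-2}$, $G_M=4.706\,G_D$ and
$g=1.27\,(1+Q^2)^{-2}$, in GeV units.}
\label{tab:eps}
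\renewcommand{\tabcolsep}{4pt}
\begin{tabular}{lccccc}
\hline
$Q^2$         & 0.05  & 0.2   & 0.5   & 1     & 3\\
\hline
$g/G_D$       & 1.32  & 1.45  & 1.64  & 1.84  & 2.17\\
$v/G_D$       & 0.556 & 1.09  & 1.66  & 2.21  & 3.19\\
$e^2/G_D^2$   & 0.986 & 0.946 & 0.876 & 0.779 & 0.540\\
$\epsilon$    & 0.10  & 0.07  & 0.08  & 0.10  & 0.14\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:eps} illustrates the size of $\epsilon$ for dipole form factors. Even with its largest entry,
(\ref{e:cr}) is about 12\% for the 3382 events of Table~\ref{tab:data}, compared with a counting error of
1.7\%. This figure is an estimate, since it uses reference form factors and neglects the muon mass. It
indicates that a normalisation at the level of a few per cent has to come from outside the QE event
distributions.

\section{Summary}

We have determined all the fluxes and axial form factors consistent with the two archived QE histograms
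of a bubble chamber experiment. A counting test decides whether any exist. When they do, they form one
ordered curve, and a single external number fixes the flux and the cross section of every channel in the
exposure. The circular dipole normalisation of the archived data can therefore be replaced by one explicit
input, with a convergent algorithm and with proved systematic and statistical error formulae.

The results are conditional on the vector form factors, the ratio $F_P/F_A$ and the corrections $R$. They
do not determine the deuteron correction, although Theorem~\ref{t:stab} bounds the effect of an error in
it. The application to the digitised histograms, which are available with \cite{meyer16}, remains to be
carried out.

\section{Acknowledgements}

The aim of supplying validated fluxes with the old cross sections was set out in \cite{whalley}. The
formulation of the problem in terms of two histograms is owed to the authors of \cite{meyer16}.

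\end{document}
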